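# How steep can the diffractive mass spectrum be? All-order bounds on the $k_t(s)$ effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that LHC data on proton dissociation call for multi-pomeron vertices which fall with rapidity, because parton transverse momenta grow along the ladder. The argument was made in a two-channel model without enhanced absorption. We replace its high-mass part by inequalities valid to all orders in pomeron interactions and for any number of Good–Walker eigenstates. Let $1+\Delta$ be the bare intercept. In a cascade which emits one kind of parton, with or without saturation, $M^2d\sigma_{\rm SD}/dM^2$ never falls faster than $(M^2)^{-\Delta}$. In a scale-invariant cascade with $k_t^2\propto s^D$, the limiting exponent is $\Delta+\Delta D/(\Delta+D)$, and not $\Delta+D$. For the pure triple-pomeron theory we obtain a bound including all loops, which tends to $3\Delta$ for constant vertices, large gaps and weak loops. None of the three exponents can be lowered.

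## 1. Introduction

High-mass dissociation is usually described by the triple-pomeron diagram, corrected for absorption. Martin [1], reporting work with Khoze and Ryskin [2], concluded that the LHC data need one further ingredient. The typical transverse momentum of the intermediate partons grows as $k_P^2\propto e^{Dy}$ with rapidity $y$, and the triple-pomeron coupling is taken to be $\lambda\propto1/k_P^2$. This is the $k_t(s)$ effect. Their description has $\Delta=0.12$ and $D=0.28$.

The status of this conclusion is unsettled. The same authors later described the elastic and low-mass data with energy-independent couplings [3]. Ostapchenko [4] reproduced the trend of the TOTEM mass spectrum with a numerical sum of enhanced diagrams. Individual fits cannot tell us which spectra are impossible without the effect, or how large the effect can be.

Much is known about particular all-order schemes. The Good–Walker picture [5] was extended to parton cascades in [6–8], and Gustafson [8] recovered the power $(M^2)^{-\Delta}$ from a cascade in the weak-interaction limit. The fan diagrams give a closed formula for the spectrum [9]. Loops have been included numerically [10] and in special models [11]. We know of no earlier inequality for the spectrum that covers a whole class of such theories.

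Here we derive three. They show that

- (a) in an emission cascade, any spectrum steeper than the triple-Regge one requires the partons to change their properties along the cascade;
- (b) the growth of $k_t$ can add at most $\Delta D/(\Delta+D)$ to the exponent, under a condition on the target profile given in Section 5;
- (c) conclusion (a) fails in the pure triple-pomeron theory, by an amount which we bound.

The method is borrowed from probability theory. It is the curvature calculus of Bakry and Émery, and its version for jump processes [12].

## 2. The high-mass puzzle

We write $Y=\ln(s/s_0)$, $y=\ln(M^2/s_0)$ and $\eta=Y-y$ for the gap. For a flat trajectory the triple-pomeron formula gives, at fixed $s$,
$$\Phi(y)\equiv M^2\frac{d\sigma_{\rm SD}}{dM^2}\ \propto\ \lambda(y)\,e^{-\Delta y}.\tag{1}$$
We say that a spectrum has *steepness at most $p$* if $e^{py}\Phi(y)$ is non-decreasing.

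Consider two adjacent mass intervals, of lengths $\ell_1$ and $\ell_2$ in $y$, the lower one first. Comparing $\Phi$ in each with its value at the common boundary, we find that such a spectrum obeys
$$\frac{\sigma_1}{\sigma_2}\ \le\ \frac{e^{p\ell_1}-1}{1-e^{-p\ell_2}}.\tag{2}$$

The preliminary TOTEM values at 7 TeV, as quoted in [1], are 1.8 mb for $3.4<M<8$ GeV and 3.3 mb for $8<M<350$ GeV. Thus $\ell_1=1.711$, $\ell_2=7.557$ and $\sigma_1/\sigma_2=0.55$. With $p=0.12$ the right-hand side of (2) is only 0.38. We wish to know whether pomeron interactions alone can bridge such a difference.

## 3. Dissociation as a dispersion

Let $n_y$ be the state of the beam proton after evolution through rapidity $y$. We take it to be a Markov process with a generator $L$ that does not depend on $y$. The distribution of $n_0$ is arbitrary. It contains the Good–Walker eigenstates, their weights and their form factors.

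Let $T(n_Y,b)$ be the amplitude for the fully evolved state to scatter on the target, averaged over the states of the target, which stays intact. Define
$$f_y(n,b)=\langle T(n_Y,b)\rangle_{n_y=n}.$$
Fluctuations inside the gap are averaged in the amplitude, and the others in the cross section. This gives the standard formula [6–8]
$$\sigma_{\rm el}+\sigma_{\rm SD}(M_X<M)=\int d^2b\,\big\langle|f_y(n_y,b)|^2\big\rangle ,\tag{3}$$
which is our starting point. Secondary Reggeons are not included.

The Kolmogorov equations are $\partial_yf=-Lf$ and $d\langle\varphi\rangle/dy=\langle\partial_y\varphi+L\varphi\rangle$. Applying them twice, we have
$$\Phi(y)=\int d^2b\,\langle\Gamma\rangle,\qquad \Gamma=L|f|^2-2\,{\rm Re}(f^*Lf),\tag{4}$$
$$\frac{d\langle\Gamma\rangle}{dy}=\langle G\rangle,\qquad G=L\Gamma+\partial_y\Gamma .\tag{5}$$
Suppose that
$$G\ge-p\,\Gamma\tag{6}$$
in every state. Then $e^{py}\langle\Gamma\rangle$ is non-decreasing at each $b$, so the steepness is at most $p$. Since (6) holds state by state, the eigenstates of the proton never enter.

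## 4. Parton cascades with saturation

Partons carry a label $z$, which specifies their position, their $k_t$ and any other property. We take the labels to be countable; for continuous labels the sums become integrals. A state is a set of occupation numbers $n_z$.

In an *emission cascade* a parton $z$ is added at the rate $r_z(n)$, and no parton is removed:
$$Lf(n)=\sum_zr_z(n)\,[f(n+e_z)-f(n)].$$
The extra rate due to one more parton $x$ is $J_{xz}(n)=r_z(n+e_x)-r_z(n)$. We assume that
$$J_{xz}\ge0,\qquad\sum_zJ_{xz}\le\beta .\tag{7}$$
So $\beta$ bounds the growth rate of the *number* of partons.

Independent emission, $r_z=\sum_xn_xK_{xz}$, is one example. Another is
$$r_z=r_0\Big[1-\prod_x(1-\tau_{xz})^{n_x}\Big],\tag{8}$$
the saturating rate by which frame-independent models include pomeron loops [13]. It has $0\le J_{xz}\le K_{xz}\equiv r_0\tau_{xz}$.

We take the initial parton number to have finite moments, $\sum_zr_z(0)$ to be finite, and $|T|$ to be bounded by a power of the parton number. By (7) the total rate grows at most linearly with the parton number. Hence the sums below converge absolutely and the Kolmogorov equations apply.

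**Bound I.** *In a cascade obeying (7) the steepness is at most $\beta$, for any initial state and any complex amplitude $T$.*

To prove this, put
$$a_z=f(n+e_z)-f(n),\qquad a_z^x=f(n+e_x+e_z)-f(n+e_x).$$
The second difference $c_{xz}=a_z^x-a_z$ is symmetric in $x$ and $z$. From (4), $\Gamma=\sum_zr_z|a_z|^2$. Therefore
$$L\Gamma=\sum_{x,z}r_x\big[(r_z+J_{xz})|a_z^x|^2-r_z|a_z|^2\big],$$
$$\partial_y\Gamma=-2\,{\rm Re}\sum_{x,z}r_xa_x^*\big[(r_z+J_{xz})a_z^x-r_za_z\big].$$
The terms without $J$ add up to
$$\sum_{x,z}r_xr_z\big[|c_{xz}|^2+2\,{\rm Re}\,(a_z-a_x)^*c_{xz}\big].$$
The last piece is antisymmetric and sums to zero. We are left with the exact identity
$$G=\sum_{x,z}r_xr_z|c_{xz}|^2+\sum_{x,z}r_xJ_{xz}\big(|a_z^x|^2-2\,{\rm Re}\,a_x^*a_z^x\big).\tag{9}$$
The final bracket equals $|a_z^x-a_x|^2-|a_x|^2$. With (7) we obtain $G\ge-\beta\Gamma$, which proves Bound I.

Now suppose that the partons differ only in position, with a translation-invariant kernel $K\ge J$. The bare intercept is then given by $\Delta=\sum_zK_{xz}$, so we may take $\beta=\Delta$. *The triple-Regge power is an exact limit.* Eikonal absorption, fan diagrams, saturation, diffusion in $b$ and additional eigenstates cannot make the spectrum steeper.

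The proof used nothing about $T$, and this gives three extensions.

- We may replace $T$ by $\int d^2b\,e^{i\vec q_t\cdot\vec b}\,T$, provided that it too is polynomially bounded. Bound I then holds at each fixed $t$, and so for any acceptance in $t$ that is independent of $M$.
- In a frame-independent cascade, apply (4) to the target side. The result is a positive sum of squared differences of $f$, and each difference obeys the backward equation of the beam. So the double-dissociation spectrum obeys Bound I in either mass, with the other held fixed.
- If the rates depend explicitly on rapidity, with $\partial_yr_z\ge-\omega r_z$, the only new term in $G$ is $\sum_z(\partial_yr_z)|a_z|^2$. Then $\beta$ becomes $\beta+\omega$.

## 5. How large can the $k_t(s)$ effect be?

When $k_t$ grows along the cascade, later partons have smaller cross sections. The number of partons then grows faster than the opacity, so $\beta>\Delta$. We define
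$$D=\beta-\Delta .$$
We shall see in Section 5.3 that this is the exponent of $k_P^2$. Bound I allows the steepness $\Delta+D$, which is just what $\lambda\propto1/k_P^2$ gives in (1). However, that value cannot be reached.

### 5.1 A stronger bound

Let $0\le J_{xz}\le K_{xz}$, with $\sum_zK_{xz}\le\beta$. Suppose that at each $y$ and $b$ the amplitude is an average over target states $m$, with probabilities $P_m$:
$$f_y(n)=1-\sum_mP_mS_m(n),\qquad S_m(n)=\prod_z\big(1-N_m(z)\big)^{n_z}.\tag{10}$$
Suppose also that the one-parton amplitudes, $0\le N_m\le1$, satisfy
$$\big(1-N_m(x)\big)\sum_zK_{xz}N_m(z)\le\Delta\,N_m(x),\qquad 0<\Delta\le\beta.\tag{11}$$

**Bound II.** *Under these conditions the steepness is at most*
$$p=2\Delta-\frac{\Delta^2}{\beta}=\Delta+\frac{\Delta D}{\Delta+D}.\tag{12}$$

Indeed, from (10),
$$a_x=\sum_mP_mS_mN_m(x),\qquad a_z^x=\sum_mP_mS_m\big(1-N_m(x)\big)N_m(z).$$
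Both are non-negative. Put $A_x=\sum_zJ_{xz}a_z^x$. Then (11) gives $0\le A_x\le\Delta a_x$, and the Cauchy–Schwarz inequality gives $\sum_zJ_{xz}(a_z^x)^2\ge A_x^2/\beta$. Dropping the first sum in (9), we have
$$G\ge\sum_xr_x\big(A_x^2/\beta-2a_xA_x\big).$$
The bracket decreases with $A_x$ up to $A_x=\beta a_x$. It is therefore smallest at $A_x=\Delta a_x$, and $G\ge(\Delta^2/\beta-2\Delta)\Gamma$. This proves Bound II.

### 5.2 When do the conditions hold?

Let the target be any mixture of eikonals, $N_m=1-e^{-\chi_m}$, where $2\chi_m(z)\ge0$ is the opacity seen by parton $z$. We need only the Born-level condition
$$\sum_zK_{xz}\chi_m(z)\le\Delta\,\chi_m(x).\tag{13}$$
It says that one-pomeron exchange grows no faster than $e^{\Delta Y}$. Since $\chi e^{-\chi}\le1-e^{-\chi}\le\chi$, (13) implies (11) at $\eta=0$. There are two cases in which (10) and (11) persist at all $\eta$.

The first is independent emission, which sums the eikonal and all the fan diagrams. The sub-cascades are independent, so (10) holds with
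$$\dot N=(1-N)\,KN,$$
where the dot means $\partial_\eta$. Condition (11) now reads $\phi\equiv\Delta N-\dot N\ge0$. Differentiating, we find
$$\dot\phi=(1-N)\,K\phi+\dot N\,KN .$$
This linear equation has a bounded non-negative kernel and a non-negative source. Hence $\phi$ stays non-negative.

The second is a frame-independent saturating cascade with eikonal parton scattering. There the evolution through the gap may be assigned to the target. Equation (10) holds with $m$ labelling the evolved target states, and $\chi_m$ is a sum of parton–parton terms. If each of these obeys (13), so does their sum, and (11) follows at every $\eta$.

### 5.3 A cascade which reaches the bound

Give each parton a weight $w\propto1/k_t^2$, and let $\chi_m=w\,u_m$, where the profile $u_m$ is evaluated at the position of the parton. Each parton emits independently, at the rate $\beta$. The daughter has weight $qw$ and an isotropic displacement $\vec d$, with a fixed distribution of $(q,\vec d)$. The bare trajectory is
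$$\alpha_P(t)-1=\beta\,\big\langle q\,J_0(d\sqrt{-t})\big\rangle ,$$
where $J_0$ is the Bessel function.

For $d=0$, (13) is an equality with $\Delta=\beta\langle q\rangle$, whatever the profiles. The mean number of partons grows as $e^{\beta y}$, and their mean total weight as $e^{\Delta y}$. The average of $1/k_t^2$ thus falls as $e^{-Dy}$, so $D$ has the same meaning as in [1].

For $d\ne0$, suppose that $\nabla^2u_m\le\Lambda^2u_m$, as for a smeared Yukawa profile of mass $\Lambda$. The mean $\bar u(d)$ over a circle then obeys $\bar u''+\bar u'/d\le\Lambda^2\bar u$. It follows that $\bar u(d)/I_0(\Lambda d)$ is non-increasing. So (13) holds with $\Delta=\alpha_P(\Lambda^2)-1$, which is a small shift when $\alpha_P'$ is small.

To see that (12) is optimal, take $d=0$, a fixed $q=\Delta/\beta$, and a weak target with a single profile $u$. To leading order in $u$, $a_z=w_zu\,e^{\Delta\eta}$, and so
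$$\Gamma=\beta q^2e^{2\Delta\eta}\sum_xn_xw_x^2u_x^2 .$$
The mean of this sum over partons grows as $e^{\beta q^2y}$. Hence
$$\Phi\propto e^{(\beta q^2-2\Delta)y}=e^{-py},\tag{14}$$
with $p$ given exactly by (12). The choice $q=1$ shows that the exponent $\Delta$ of Section 4 is optimal too.

This example explains why $\lambda\propto1/k_P^2$ overestimates the effect. The triple-pomeron vertex measures $\langle\sum w^2\rangle/\langle\sum w\rangle$, not the average weight. It is dominated by the partons whose $k_t$ has stayed low. If we write the spectrum as in (1), with $\lambda\propto e^{-D_\lambda y}$, Bound II becomes
$$\frac1{D_\lambda}\ \ge\ \frac1D+\frac1\Delta\qquad(D_\lambda>0).\tag{15}$$
For $\Delta=0.12$ and $D=0.28$ this gives $D_\lambda\le0.084$. However fast $k_t$ grows, $D_\lambda<\Delta$.

## 6. The triple-pomeron theory with all loops

Reggeon Field Theory with only triple vertices is not an emission cascade, since its field can also decrease. We regularise it on a finite set of cells in position and, if desired, in $k_t$. Its stochastic form [14] has fields $X_z\ge0$ and the generator
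$$L=\sum_z\Big[\Big(\sum_xX_xK_{xz}-h_zX_z^2\Big)\partial_z+g_zX_z\partial_z^2\Big].\tag{16}$$
Here $K$ is the bare pomeron kernel, with $K_{xz}\ge0$ for $x\ne z$. The splitting and merging vertices are $g_z>0$ and $h_z\ge0$. The initial field has finite moments, and the target is any mixture of eikonals,
$$T=1-\sum_mP_me^{-X\cdot\chi_m},\qquad\chi_m\ge0 .$$

Define
$$\beta_*=\max_x\sum_zK_{xz}\frac{g_x}{g_z},\qquad\kappa=\max_zg_zh_z,\qquad\mu_0=\sup_{m,z,b}\,g_z\chi_m(z,b),$$
with $\mu_0$ finite. Let $\mu(\eta)$ solve
$$\dot\mu=\beta_*\mu-\mu^2+2\kappa,\qquad\mu(0)=\mu_0 .\tag{17}$$

**Bound III.** *With all enhanced and loop diagrams included,*
$$\frac{d\ln\Phi}{dy}\ \ge\ -\beta_*-2\mu(Y-y).\tag{18}$$

For constant vertices and a translation-invariant kernel, $\beta_*=\Delta$. Any $k_t$ dependence of the vertices enters only through $\beta_*$, $\kappa$ and $\mu_0$.

The solution of (17) tends monotonically to $\mu_\infty=\tfrac12\big(\beta_*+\sqrt{\beta_*^2+8\kappa}\big)$. So if $\mu_0\le\mu_\infty$, the steepness is at most
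$$p=2\beta_*+\sqrt{\beta_*^2+8\kappa}.\tag{19}$$
For any $\mu_0$, the right-hand side of (18) tends to $-p$ at large gaps. For constant vertices and $\kappa\to0$, $p=3\Delta$.

### 6.1 The identity for $G$

We first rescale $X_z\to g_zX_z$. This sets $g_z=1$, and replaces $h_z$ by $\kappa_z=g_zh_z$ and $\chi$ by $g\chi\le\mu_0$. The new kernel has row sums $\beta_x=\sum_zK_{xz}\le\beta_*$. We put $S=1-f$, and denote its $X$-derivatives by subscripts.

Acting on $e^{-X\cdot\chi}$, $L$ gives the same result as a generator of the type (16) acting on $\chi$, with $K$ transposed and the vertices interchanged. Let $\tilde X$ be the corresponding process, started from $\chi_m$ and independent of $X$. Both processes have finite moments. Hence $\langle\exp(-X_\xi\cdot\tilde X_{\eta-\xi})\rangle$ is independent of $\xi$, and
$$S(X,\eta)=\sum_mP_m\big\langle e^{-X\cdot\tilde X_\eta}\big\rangle .$$
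This is the known self-duality [15]. It shows that all the $X$-derivatives of $S$ are bounded, and that $F_x\equiv-S_x\ge0$.

From (4), $\Gamma=2\sum_xX_xS_x^2$. Differentiating $\dot S=LS$ gives
$$\dot S_x=(L+\partial_x-2\kappa_xX_x)S_x+\sum_zK_{xz}S_z .\tag{20}$$
The product rule for $L$ gives
$$L(X_xS_x^2)=(LX_x)S_x^2+2X_xS_x\,LS_x+2X_x\sum_zX_zS_{xz}^2+4X_xS_xS_{xx}.$$
Since $\partial_y=-\partial_\eta$, these combine into
$$G=2\sum_xX_x\Big[\sum_zK_{xz}(S_z-S_x)^2+3\kappa_xX_xS_x^2+2\sum_zX_zS_{xz}^2-\beta_xF_x^2-2F_xS_{xx}\Big].\tag{21}$$
The first three terms are non-negative. They describe diffusion, pomeron merging and rescattering. So (18) follows from (5) once we show that $S_{xx}\le\mu F_x$.

### 6.2 Control of the screening term

We use a maximum principle to prove more, namely
$$H_{xz}\equiv\mu F_x-S_{xz}\ge0\quad\text{for all }x,z .$$
This holds at $\eta=0$, since $\chi\le\mu_0$.

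On functions of $X$ and two labels, define
$$(\mathcal MH)_{xz}=(L+\partial_x+\partial_z-2\kappa_xX_x-2\kappa_zX_z)H_{xz}+\sum_v\big(K_{xv}H_{vz}+K_{zv}H_{xv}\big).$$
One more derivative of (20) gives
$$\dot S_{xz}=\mathcal MS_{xz}+2\kappa_x\delta_{xz}F_x .$$
Regarding $F_x$ as independent of the second label, we may write (20) itself as
$$\dot F_x=\mathcal MF_x+S_{xz}+(2\kappa_zX_z-\beta_z)F_x .$$
Substituting $S_{xz}=\mu F_x-H_{xz}$, we obtain
$$\dot H_{xz}=(\mathcal M-\mu)H_{xz}+\big[\dot\mu+\mu^2-\beta_z\mu+2\kappa_zX_z\mu-2\kappa_x\delta_{xz}\big]F_x .\tag{22}$$
By (17), and since $\mu\ge0$, the square bracket is non-negative.

The operator $\mathcal M$ is a Markov generator plus a potential. In the Markov process, $X$ has an extra unit drift in the cells $x$ and $z$, and the labels jump with the off-diagonal rates $K$. The potential, $\beta_x+\beta_z-2\kappa_xX_x-2\kappa_zX_z$, is bounded above. Also $H$ and its $X$-derivatives are bounded.

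The Feynman–Kac formula therefore expresses $H$ as an average of its initial value and of the source in (22), with positive weights. Hence $H\ge0$, and Bound III is proved.

### 6.3 The factor of three is real

Take one cell, $h=0$ and a small initial field. Then (3) reproduces the spectrum that follows from the AGK rules in the Schwimmer model, eq. (33) of [9]:
$$\Phi\propto\frac{e^{-\Delta y}}{\big[1+\epsilon\,(2e^{\Delta Y}-e^{\Delta(Y-y)}-1)\big]^2},\qquad\epsilon=\frac{\mu_0}{\Delta}.\tag{23}$$
Its logarithmic slope at $y=0$ is
$$-\Delta-\frac{2\epsilon\Delta e^{\Delta Y}}{1+\epsilon(e^{\Delta Y}-1)}=-\Delta-2\mu(Y).$$
So (18) is an equality there, for every $\mu_0$ and $Y$. For $\epsilon=1$ the slope is $-3\Delta$. Constant vertices can thus give a spectrum steeper than (1), and the absence of parton loss is essential in Bound I.

## 7. Comparison with the TOTEM data

Table 1 lists the limits that follow from (2).

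| Dynamics | $p$ | Largest $\sigma_1/\sigma_2$ |
|---|---|---|
| One kind of parton (Bound I) | 0.12 | 0.38 |
| Growing $k_t$, $D=0.28$ (Bound II) | 0.204 | 0.53 |
| Growing $k_t$, any $D$ (Bound II) | 0.24 | 0.61 |
| Constant triple vertices, $\kappa\to0$, $\mu_0\le\Delta$ (Bound III) | 0.36 | 0.91 |

**Table 1.** Upper limits for $\Delta=0.12$. The preliminary TOTEM ratio is $0.55\pm0.15$ if the 20% errors of the two intervals are independent.

The central value needs $p\ge0.21$. (Ref. [4] puts the boundary between the intervals at 7 GeV, which would raise this to 0.27.) Taken at face value, it excludes every emission cascade with one kind of parton and $\Delta<0.21$.

More generally, a measured steepness $p$ between $\Delta$ and $2\Delta$ requires, by Bound II,
$$D\ \ge\ \frac{\Delta\,(p-\Delta)}{2\Delta-p}.\tag{24}$$
With the exponents of [1], the data lie just at the edge of what is allowed.

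Three cautions are needed. First, the excess over 0.38 is only about one standard deviation, unless the errors are correlated. Second, $\Delta$ is the *bare* intercept, and for $\Delta=0.25$ the limit from Bound I is already 0.63. Third, (23) with $\epsilon=1$ and $\Delta=0.12$ gives $\sigma_1/\sigma_2=0.53$ with constant vertices. That example is not a description of $pp$ scattering. It does show that the mass ratio alone cannot establish the $k_t(s)$ effect within general Reggeon Field Theory.

## 8. Discussion

The inference of [1,2] from the mass spectrum to the $k_t(s)$ effect now has a precise range of validity. For emission cascades it is exact: a spectrum steeper than $(M^2)^{-\Delta}$ cannot be produced by absorption, saturation or any choice of eigenstates. The effect that can produce it is limited by (15), which replaces the assumption $\lambda\propto1/k_P^2$. In the pure triple-pomeron theory the corresponding threshold is (18).

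Our results concern the mass dependence at fixed energy. We have not fitted the global data, and the examples which reach the bounds do so in limits of weak coupling. We say nothing about the energy dependence of $\sigma_{\rm tot}$, of low-mass dissociation, or of dissociation at fixed $M$.

The parametrisation actually used in [1], $1/\lambda\propto e^{Dy}+e^{D(Y-y)}$, depends on the total energy as well as on $y$. It therefore lies outside the local evolution considered here. Bounds I and II also do not cover the colour-dipole cascade, in which the parent is replaced when it splits. In Bound III, $\kappa$ grows as the cells shrink, so the cell size should be kept at the range of the triple-pomeron vertex.

The test requires no knowledge of gap survival factors or absolute normalisation. A measurement of $\sigma_1/\sigma_2$ to about 10%, with the secondary Reggeon contribution removed, would separate the first two rows of Table 1.
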